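\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\br{\mathbf{r}}
\def\ba{\mathbf{a}^\dagger}
\def\bg{\mathbf{g}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cZ{\mathcal{Z}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\1{\mathbf{1}}

\begin{document}

\begin{center}
{\bf \Large Random walks with arbitrary increments killed on a set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\it key words}: killed random walk; first return time; potential function; ballot theorem; Dirichlet heat kernel; exchangeable increments

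\begin{abstract}
We determine, up to absolute constant factors, the transition probability of a random walk on $\Z^d$ killed on a set that is separated from the two end points by a hyperplane. The set is otherwise arbitrary, and nothing is assumed about the step distribution. Given the unordered collection of the $n$ increments, the probability of avoiding the set is comparable to the product of the mean survival times from the two ends, divided by $n^2$. For a one-point set this product is expressed by a potential function and a Green function. In particular, every random walk first returns to the origin at time $n\geq 2$ with probability comparable to $n^{-2}E[(R_n-1)^2;S_n=0]$, where $R_n$ is the size of its range. The conditioning can be removed at the cost of an explicit logarithmic factor, which is bounded in the natural space-time range.
\end{abstract}

\section{Introduction}

Throughout, $S_n=X_1+\cdots+X_n$ is a random walk on $\Z^d$, $d\geq1$, with $p^n(z)=P[S_n=z]$ and $p=p^1$. No condition is placed on $p$. The walk need not be symmetric, aperiodic or recurrent, and it need not have any moments or a scaling limit. For a set $A$ put
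\[
\sigma^x_A=\inf\{k\geq1: x+S_k\in A\},\qquad
Q^n_A(x,y)=P[x+S_n=y,\ \sigma^x_A\geq n],
\]
and let $f^x(n)=Q^n_{\{0\}}(x,0)$ be the mass function of the hitting time of the origin.

Uchiyama \cite{U} found the asymptotic form of $Q^n_A(x,y)$ when $d=1$, $A$ is finite and $S_n/c_n$ converges to a stable law of index $1<\alpha<2$. If the limit process jumps in both directions and $|x|\vee|y|=o(c_n)$, his result for the origin reads
\begin{equation}\label{Uch}
Q^n_{\{0\}}(x,y)\sim a^\dagger(x)f^0(n)a^\dagger(-y),\qquad f^0(n)\sim \mathrm{const}\cdot c_n/n^2,
\end{equation}
where $a^\dagger(x)=\1(x=0)+\sum_{k\geq0}[p^k(0)-p^k(-x)]$. In order of magnitude this is an instance of the factorization
\begin{equation}\label{fact}
Q^n_A(x,y)\asymp P[\sigma^x_A>n]\;p^n(y-x)\;P[\sigma^{-y}_{-A}>n].
\end{equation}

The purpose of this paper is to show that a form of (\ref{fact}) holds for every random walk, with absolute constants. The survival probabilities are to be averaged over time, and computed conditionally on the unordered increments. With these two changes the factorization holds for all $n$ and for every set $A$, finite or not, that a hyperplane separates from $x$ and $y$ (Theorem \ref{thm1}). For $A=\{0\}$ we get a version of (\ref{Uch}) valid for all walks in all dimensions (Theorem \ref{thm2}), and with it the order of $f^x(n)$ for all $x$ and $n$. The effect of the conditioning is bounded in terms of the free transition probabilities alone (Theorem \ref{thm3}). Our results are two-sided bounds; they do not give the limiting constants that are known in the classical cases.

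The proof has two main steps. First we replace the rare event of survival by the number of starting times from which a given path survives. For sampling without replacement we show that the $L^4$ and $L^1$ norms of this number are comparable, which makes the two ends of the path nearly independent. Second, by exchanging two pieces of the path at the first visit to $A$, we show that a surviving path is, on average over time, at least as likely as a free one to move away from the hyperplane. This takes the place of a conditional limit theorem or a boundary Harnack principle.

The study of general walks killed on a finite set goes back to the ratio theorems of Kesten and Spitzer \cite{KS} and Kesten \cite{K}, in which $x$ and $y$ are fixed. The asymptotics of $f^0(n)$ were obtained for various walks attracted to stable laws in \cite{K}, by Jain and Pruitt \cite{JP}, by Doney and Korshunov \cite{DK} and in \cite{U}. Estimates uniform in space are given for finite sets in \cite{U1}, \cite{U2} and \cite{U}, and for a half line by Vatutin and Wachtel \cite{VW} and Doney \cite{D}. These works all assume a domain of attraction. Heat kernel bounds of the shape (\ref{fact}) are due to Varopoulos \cite{V} in the Gaussian setting and to Bogdan, Grzywny and Ryznar \cite{BGR}, \cite{BGR2} for isotropic jump processes; see \cite{Le} for non-symmetric stable processes. They require scaling properties of the process and geometric conditions on the domain. Closest in spirit to Theorem \ref{thm1} is the work of Addario-Berry and Reed \cite{AR}. They proved a ballot theorem for walks of finite variance, showed by examining the unordered increments that its usual form fails in general, and asked for ballot theorems for a random ordering of a given multiset. Their question concerns the case when $A$ is a half line.

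\section{Statements of results}

The letters $c,C,C_0,\ldots$ denote positive absolute constants. In particular they do not depend on $d$, $n$, $A$, $x$, $y$ or the increments. The relation $F\asymp G$ means $cG\leq F\leq CG$, except in Corollary \ref{cor4}. We write $h=\lfloor n/2\rfloor$.

Fix $n\geq1$ and vectors $v_1,\ldots,v_n\in\R^d$, not necessarily distinct. Under $\bP$, with expectation $\bE$, the sequence $(X_1,\ldots,X_n)$ is a uniformly random rearrangement of these vectors. Then $S_k$ and $\sigma_A^x$ are defined as before, with $k\leq n$ and $\inf\emptyset=\infty$. Put
\[
\br_A(x)=\frac1n\sum_{k=0}^{n-1}\bP[\sigma^x_A>k]=\frac{\bE[\sigma^x_A\wedge n]}{n}.
\]
Given the unordered collection of its first $n$ increments, a random walk has a law of this kind. Accordingly, a bold-face quantity that appears under $E$ is to be computed with $v_i=X_i$. For instance,
\begin{equation}\label{cond}
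Q^n_A(x,y)=E\big[\,\bP[\sigma^x_A\geq n]\,;\ S_n=y-x\big].
\end{equation}
We say that a linear functional $\ell$ {\it separates} $A$ from $x$ and $y$ if
\begin{equation}\label{sep}
\ell(z)\leq \ell(x)\wedge\ell(y)\qquad\mbox{for all } z\in A.
\end{equation}
Equality is allowed, so $x$ and $y$ may belong to $A$.

\bigskip
{\bf 2.1. The factorization for an arbitrary set.}

\begin{Thm}\label{thm1}
Let $A\subset\R^d$, $x\in\R^d$ and $y=x+v_1+\cdots+v_n$. Then
\[
\bP[\sigma^x_A\geq n]\leq C\,\br_A(x)\,\br_{-A}(-y).
\]
Suppose in addition that

\smallskip
{\rm (H)} \ some $\ell$ satisfies {\rm(\ref{sep})} and does not vanish at all of the $v_i$.
\smallskip

\noindent Then also
\[
\bP[\sigma^x_A\geq n]\geq c\,\br_A(x)\,\br_{-A}(-y).
\]
\end{Thm}

\begin{Cor}\label{cor1}
Suppose that {\rm(\ref{sep})} holds and that no $z\in A$ satisfies $\ell(z)=\ell(x)=\ell(y)$. Then for every random walk and every $n\geq1$,
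\[
Q^n_A(x,y)\asymp E\big[\br_A(x)\,\br_{-A}(-y);\ S_n=y-x\big].
\]
\end{Cor}

This follows from (\ref{cond}). Indeed, if $\ell$ vanishes at all the increments, then the path cannot meet $A$ and the three quantities in Theorem \ref{thm1} equal $1$.

\begin{rem}
For an open convex set $A$ the separation hypothesis cannot be weakened. A non-zero $\ell$ satisfying (\ref{sep}) exists exactly when the segment $[x,y]$ misses $A$. If the segment meets $A$, then $n$ equal steps give $\bP[\sigma^x_A\geq n]=0$ for large $n$, whereas $\br_A\geq1/n$ always.
\end{rem}

\medskip
{\bf 2.2. The walk killed at the origin.}
\medskip

With the weights $\omega_k=1-k/(h+1)$ define
\begin{align*}
\bg&=\sum_{k=0}^h\omega_k\bP[S_k=0],\\
\ba(x)&=\1(x=0)+\sum_{k=0}^h\omega_k\big(\bP[S_k=0]-\bP[S_k=-x]\big).
\end{align*}
These involve no killing: $\bP[S_k=z]$ is the proportion of the $k$-element sets of indices over which the $v_i$ add up to $z$.

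\begin{Thm}\label{thm2}
For all $x$ we have $\br_{\{0\}}(x)\asymp\ba(x)/\bg$. Let $y=x+v_1+\cdots+v_n$ and suppose that some $v_i\neq0$. Then
\begin{equation}\label{eqT2}
\bP[\sigma^x_{\{0\}}\geq n]\asymp\frac{\ba(x)\,\ba(-y)}{\bg^2},
\end{equation}
except possibly when the origin lies strictly between $x$ and $y$ and all the $v_i$ are parallel to the segment $[x,y]$.
\end{Thm}

The exception does not arise if $y=0$. Let $R_n$ be the number of distinct points among $S_0,\ldots,S_{n-1}$.

\begin{Cor}\label{cor2}
For every random walk, every $n\geq2$ and every $x\neq0$,
\[
f^x(n)\asymp E\Big[\frac{\ba(x)}{\bg^2};\ S_n=-x\Big],
\qquad
f^0(n)\asymp\frac{E[(R_n-1)^2;\ S_n=0]}{n^2}.
\]
If $p(0)=0$ and $p^n(0)>0$, then
\[
f^0(n)\geq c\,[p^n(0)]^3\Big/\Big[\sum_{k=0}^np^k(0)p^{n-k}(0)\Big]^2 .
\]
\end{Cor}

Thus one formula accounts for the known orders of $f^0(n)$. A bridge whose range has size $\sqrt n$, $c_n$, $n/\log n$ or $n$ leads, respectively, to $n^{-3/2}$ for finite variance on $\Z$, to $c_n/n^2$ in (\ref{Uch}), to $1/(n\log^2n)$ for finite variance on $\Z^2$, and to $p^n(0)$ in the transient cases of \cite{DK}.

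\begin{rem}
In the exceptional case (\ref{eqT2}) may fail, since steps $\pm1$ cannot pass over the origin. We have no product formula for this case. However, for $d=1$ and $x>0>y$,
\[
Q^n_{\{0\}}(x,y)=\sum_{k=0}^{n-1}\ \sum_{w>0>z}Q^k_{(-\infty,0]}(x,w)\,p(z-w)\,Q^{n-k-1}_{\{0\}}(z,y),
\]
where $Q^0$ is the identity. Corollary \ref{cor1} applies to every non-trivial killed factor, so it determines this positive sum up to absolute constants as well.
\end{rem}

\medskip
{\bf 2.3. Estimates without conditioning.}
\medskip

For a random walk let $r^n_A(x)$, $g_n$ and $a_n^\dagger(x)$ be defined like $\br_A(x)$, $\bg$ and $\ba(x)$, with $P$ in place of $\bP$. For $n\geq2$ and $p^n(v)>0$ put
\[
D_n(v)=\sup_z\frac{p^h(z)\wedge p^{n-h}(v-z)}{p^n(v)},\qquad \la_n(v)=\log\big(e+D_n(v)\big).
\]

\begin{Thm}\label{thm3}
Let $n\geq2$, $p^n(y-x)>0$ and $\la=\la_n(y-x)$. Suppose that {\rm(\ref{sep})} holds and that $P[\ell(X_1)=0]^n\leq\frac12p^n(y-x)$. Then
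\begin{equation}\label{eqT3}
c\la^{-2}\leq\frac{Q^n_A(x,y)}{r^n_A(x)\,p^n(y-x)\,r^n_{-A}(-y)}\leq C\la^2 .
\end{equation}
The upper bound requires no assumption concerning $\ell$.
\end{Thm}

For each $\delta>0$, $\la_n(v)\leq \log(e+1/\delta)$ on the set where $p^n(v)\geq\delta\max_zp^h(z)$. This set is the counterpart, for a general walk, of the range $|v|\leq Mc_n$. Moreover $\la_n$ is bounded everywhere if the kernels satisfy the 3P inequality of \cite{BJ}, as kernels comparable to the isotropic stable ones do.

\begin{Cor}\label{cor3}
Let $x,y$ be arbitrary if $d\geq2$, and let $xy\geq0$ if $d=1$. If $n\geq2$, $p^n(y-x)>0$ and $\sup_{\ell\neq0}P[\ell(X_1)=0]^n\leq\frac12p^n(y-x)$, then, with $\la=\la_n(y-x)$,
\[
c\la^{-2}\leq Q^n_{\{0\}}(x,y)\Big/\Big[\frac{a_n^\dagger(x)\,a_n^\dagger(-y)}{g_n^2}\,p^n(y-x)\Big]\leq C\la^2 .
\]
\end{Cor}

\begin{Cor}\label{cor4}
Let the walk be strongly aperiodic on $\Z^d$, and let $S_n/c_n$ converge in law to a stable law of any index $0<\alpha\leq2$ whose density is everywhere positive. For each $M>0$ there is an $n_0$ such that {\rm(\ref{fact})} holds for all $n\geq n_0$, all $|x-y|\leq Mc_n$ and all $A$ separated from $x$ and $y$ by some $\ell\neq0$. The constants and $n_0$ depend only on $p$ and $M$.
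\end{Cor}

\begin{rem}
Some power of $\la$ is needed on each side of (\ref{eqT3}). Take $A=\{0\}$ and $x=0$. For the simple random walk and $y=n$ the ratio is of order $\sqrt n$. For a biased walk with steps $\pm1$, $y=0$ and $n$ even, it is of order $1/n$. In both examples $\la$ is of order $n$. Note that $Q^n_A(x,y)/p^n(y-x)$ is unchanged by an exponential tilt of $p$, so Theorem \ref{thm3} may be applied to whichever tilt makes $\la$ smallest.
\end{rem}

\medskip
{\bf 2.4. Extension to L\'evy processes.}
\medskip

Let $Y$ be a L\'evy process on $\R^d$ such that $Y_t$ has a bounded continuous density $\mathfrak p_t$ for each $t>0$. For an open set $A$ put $T^x_A=\inf\{s>0:x+Y_s\in A\}$ and $\mathfrak r^t_A(x)=t^{-1}E[T^x_A\wedge t]$.

\begin{Thm}\label{thm4}
The measure $P[x+Y_t\in dy,\,T_A^x\geq t]$ has a density $\mathfrak p^A_t(x,y)$ with the following property. If $\mathfrak p_t(y-x)>0$ and {\rm(\ref{sep})} holds for some $\ell\neq0$, then
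\[
c\la^{-2}\,\mathfrak r^t_A(x)\,\mathfrak r^t_{-A}(-y)\leq\frac{\mathfrak p^A_t(x,y)}{\mathfrak p_t(y-x)}\leq C\la^2\,\mathfrak r^t_A(x)\,\mathfrak r^t_{-A}(-y),
\]
where $\la=\log\big(e+\sup_z[\mathfrak p_{t/2}(z)\wedge\mathfrak p_{t/2}(y-x-z)]/\mathfrak p_t(y-x)\big)$.
\end{Thm}

Section 3 contains five lemmas on random orderings. Theorem \ref{thm1} is proved in Section 4, the results of {\bf 2.2} in Section 5, and those of {\bf 2.3} in Section 6. Section 7 treats L\'evy processes.

\section{Preliminary lemmas}

We call the indices $1,\ldots,n$ {\it letters}. A {\it word} is a possibly empty sequence of distinct letters. We write $|w|$ for the length of $w$, $s(w)$ for the sum of the $v_i$ over its letters, and $uw$ for concatenation.

If $k_1+\cdots+k_r\leq n$, {\it random words} of lengths $k_1,\ldots,k_r$ are chosen uniformly among all tuples of words that have these lengths and no letter in common. They are denoted by $W_{k_1},W'_{k_2},\ldots$. Each such tuple has probability
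\begin{equation}\label{weight}
(n-k_1-\cdots-k_r)!/n!,
\end{equation}
which depends only on the total length. Disjoint segments at fixed places of a random ordering, each read in either direction, are random words. Given some members of a tuple of random words, the others are random words in the remaining letters. Norms $\|\cdot\|_q$ refer to $\bP$.

\begin{lem}\label{L1}
If $2m<n$, then for real functions $F$ and $G$,
\[
\big|\bE[F(W_m)G(W'_m)]-\bE F(W_m)\,\bE G(W_m)\big|\leq\frac m{n-m}\|F(W_m)\|_2\|G(W_m)\|_2 .
\]
\end{lem}

\begin{proof}
Let $m\geq1$, the case $m=0$ being trivial. Given the two sets of letters, the two orders are independent. Taking conditional expectations, which does not increase the norms, we may suppose that $F$ and $G$ depend only on these sets.

The pair of sets is a uniformly chosen directed edge of the Kneser graph, in which two $m$-subsets are adjacent when they are disjoint. Its eigenvalues are $(-1)^j\binom{n-m-j}{m-j}$, $0\leq j\leq m$, and the eigenspace for $j=0$ consists of the constants (Lov\'asz \cite{L}; see also \cite[Section 9.4]{GR}). For $j\geq1$ the modulus of the eigenvalue divided by the degree $\binom{n-m}{m}$ equals $\prod_{i=0}^{j-1}\frac{m-i}{n-m-i}\leq\frac m{n-m}$.
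\end{proof}

Call a family $\cF$ of words {\it admissible} if it contains the empty word and
\[
uw\in\cF,\ w\in\cF\quad\Longrightarrow\quad u\in\cF .
\]
The following three families are admissible:
\begin{align*}
\cE&=\{w: x+s(u)\notin A\mbox{ for every non-empty prefix $u$ of $w$}\},\\
\hat\cE&=\{w: y-s(u)\notin A\mbox{ for every non-empty prefix $u$ of $w$}\},\\
\cZ&=\{w:s(w)=0\}.
\end{align*}
Let $K_\cF(w)$ be the number of suffixes of $w$ that lie in $\cF$, where both $w$ and the empty word count as suffixes. Put
\[
\kappa_\cF(m)=\bE K_\cF(W_m)=\sum_{k=0}^m\bP[W_k\in\cF]\geq1 .
\]
For $A=\{0\}$ and $x=0$, $K_\cE$ counts last visits and so equals the size of the range, as in Dvoretzky and Erd\H os \cite{DE}. Since $\bP[W_k\in\cE]=\bP[\sigma^x_A>k]$ is non-increasing in $k$,
\begin{equation}\label{kr}
(m+1)\,\br_A(x)\leq\kappa_\cE(m)\leq n\,\br_A(x)\qquad(0\leq m<n).
\end{equation}
The same holds for $\hat\cE$ and $\br_{-A}(-y)$. Admissibility gives
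\begin{equation}\label{sub}
K_\cF(uw)\leq K_\cF(u)+K_\cF(w)-1\qquad\mbox{if } w\in\cF .
\end{equation}
Part (ii) of the next lemma adapts the doubling argument of Hoffmann-J\o rgensen \cite{HJ}.

\begin{lem}\label{L2}
Let $\cF$ be admissible and $0\leq m'\leq m\leq n/2$. Then

{\rm(i)} \ $\displaystyle\|K_\cF(W_m)\|_q\leq 2\,\frac{m+1}{m'+1}\,\|K_\cF(W_{m'})\|_q$ \ for $q\geq1$;

{\rm(ii)} \ $\|K_\cF(W_m)\|_4\leq C_0\,\kappa_\cF(m)$.
\end{lem}

\begin{proof}
We drop the subscript $\cF$. Reveal a random ordering from right to left, and let $W_k$ be its suffix of length $k$. Let $\theta\leq m$ be a stopping time for this procedure, and let $l\leq m$. Given $W_\theta$, the $l$ letters immediately preceding $W_\theta$ have the same law as the first $l$ letters of the ordering, since both form a random word in the unused letters.

(i) Divide $\{0,\ldots,m\}$ into at most $2(m+1)/(m'+1)$ intervals of at most $m'+1$ integers each. For such an interval $I$ let $\theta$ be the least $k\in I$ with $W_k\in\cF$, or $\max I$ if there is none. Let $U$ consist of the $m'$ letters preceding $W_\theta$. By admissibility, at most $K(U)$ values $k\in I$ have $W_k\in\cF$. As $U$ is distributed like $W_{m'}$, Minkowski's inequality gives (i).

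(ii) Suppose first that $m\leq n/65$, and put $t(j)=\bP[K(W_m)\geq j]$ for $j\geq1$. On the event $K(W_m)\geq j$ let $\theta$ be the least $k$ with $K(W_k)=j$, so that $W_\theta\in\cF$. Let $U$ consist of the $m$ letters preceding $W_\theta$. By (\ref{sub}),
\begin{equation}\label{restart}
K(W_m)\leq K(UW_\theta)\leq K(U)+j-1 .
\end{equation}
Replacing $U$ by the first $m$ letters $W'_m$ of the ordering and using Lemma \ref{L1}, we get
\[
t(2j)\leq\bP[K(W_m)\geq j,\ K(W'_m)\geq j]\leq t(j)\big(t(j)+\tfrac1{64}\big).
\]
Let $j_0=\lceil64\kappa(m)\rceil\leq65\kappa(m)$. Then $t(j_0)\leq1/64$, and by induction $t(2^ij_0)\leq32^{-i}/64$. Hence
\[
\bE K(W_m)^4\leq j_0^4+\sum_{i\geq0}(2^{i+1}j_0)^4\,t(2^ij_0)\leq2j_0^4 .
\]
For $n/65<m\leq n/2$ apply (i) with $m'=\lfloor n/65\rfloor$ and use $\kappa(m')\leq\kappa(m)$.
\end{proof}

Lemma \ref{L2}(ii), combined with the Schwarz inequality and with Lemma \ref{L1} respectively, shows that there is an absolute constant $\e_0\in(0,1/4]$ such that for any two admissible families
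\begin{align}
\bE[K_\cF(W_m)K_{\cF'}(W'_m)]&\leq C_0^2\,\kappa_\cF(m)\kappa_{\cF'}(m)&&(m\leq n/2),\label{up}\\
\bE[K_\cF(W_m)K_{\cF'}(W'_m)]&\geq\tfrac34\,\kappa_\cF(m)\kappa_{\cF'}(m)&&(m\leq\e_0n).\label{low}
\end{align}

The next lemma uses an exchange of tails of the kind introduced by Karlin and McGregor \cite{KM}. Write a word $w\notin\cE$ as $w=uu'$, where $u$ is its shortest prefix that is not in $\cE$. Then $x+s(u)\in A$. The map
\begin{equation}\label{swap}
(uu',\,w')\longmapsto(uw',\,u')
\end{equation}
is an involution on the pairs of disjoint words whose first member is not in $\cE$. It preserves the set of letters used by the pair. We abbreviate $\ell(s(w))$ to $\ell(w)$.

\begin{lem}\label{L3}
Let $\ell(z)\leq\ell(x)$ for all $z\in A$, let $\varphi$ be non-decreasing on $\R$, and let $J$ be a set of letters. Then
\[
\sum\1(w\in\cE)\,\varphi(\ell(w))\geq\sum\1(w\in\cE)\,\varphi(\ell(w')),
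\]
where both sums run over the pairs $(w,w')$ of disjoint words whose letters together make up $J$.
\end{lem}

\begin{proof}
Without the indicators the two sums are equal by symmetry. It therefore suffices to prove the opposite inequality for the sums over $w\notin\cE$. For such $w=uu'$ we have $\ell(u)\leq0$, so $\varphi(\ell(w))\leq\varphi(\ell(u'))$. By (\ref{swap}), the sum of $\varphi(\ell(u'))$ over these pairs equals the sum of $\varphi(\ell(w'))$.
\end{proof}

The last two lemmas concern real numbers in random order. In their proofs the order is that of independent uniform variables $U_1,U_2,\ldots$ on $[0,1]$.

\begin{lem}\label{L4}
For each $\eta\in(0,1]$ there is a number $c(\eta)>0$ with the following property. If $\xi_1,\ldots,\xi_N$ satisfy $\sum\xi_i=0$ and $\sum\xi_i^2\leq1$, then with probability at least $c(\eta)$ all partial sums of a random ordering of them exceed $-\eta$.
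\end{lem}

\begin{proof}
The partial sums are the values of $\sum_i\xi_i(\1(U_i\leq t)-t)$, $0\leq t\leq1$. Let $L=\lceil8(8/\eta)^4\rceil$ and $\delta=L^{-1/2}$. Write this process as $Z'(t)+Z(t)$, where $Z'$ contains the terms with $|\xi_i|>\delta$. The two parts are independent.

There are at most $L$ terms in $Z'$, and the sum of their $|\xi_i|$ is at most $1/\delta$. Put $\tau=\eta\delta/2$. With probability at least $\tau^L$ we have $U_i\leq\tau$ for all the positive terms and $U_i>1-\tau$ for all the negative ones. Each term is then at least $-\tau|\xi_i|$ at all times, so $Z'\geq-\eta/2$. It remains to show that
\begin{equation}\label{small}
P[\inf Z>-\eta/2]\geq1/(2L).
\end{equation}

The process $Z(t)/(1-t)$ is a martingale, and $E Z(1/L)^4\leq\delta^2/L+3/L^2=4/L^2$. By Doob's inequality,
\[
P\Big[\sup_{t\leq1/L}|Z(t)|\geq\eta/4\Big]\leq(8/\eta)^4\cdot4/L^2\leq1/(2L).
\]
Extend $Z$ with period $1$. Its increments are stationary, because the law of $(U_i)$ is invariant under rotations of $\R/\Z$. So with probability at least $1/2$ its oscillation is less than $\eta/2$ on every interval $[j/L,(j+1)/L]$. In that case the set $\{t\in[0,1]:Z(t)<\inf Z+\eta/2\}$ contains one of these intervals. By stationarity the expected length of this set equals the left side of (\ref{small}), which is thus proved.
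\end{proof}

\begin{lem}\label{L5}
Let $\zeta_1,\ldots,\zeta_N$ satisfy $\sum\zeta_i=0$ and $b^2:=\sum\zeta_i^2\geq1/4$. Write $\zeta(w)$ for the sum of the $\zeta_i$ over a word $w$. For random words in these $N$ letters,
\[
\sum_{k+k'\leq N}\bP\big[\zeta(W_k)\geq\tfrac1{16},\ \zeta(W'_{k'})\leq-\tfrac1{16}\big]\geq cN^2 .
\]
\end{lem}

\begin{proof}
Cut $[0,1]$ at two further independent uniform points. Let $W,W',W''$ be the words formed by the letters whose $U_i$ fall in the three intervals. This triple is uniform among all triples of disjoint words that use every letter. It is therefore exchangeable, and the sum in the lemma equals
\[
\binom{N+2}2P\big[\zeta(W)\geq\tfrac1{16},\ \zeta(W')\leq-\tfrac1{16}\big].
\]
With probability $1/2$ the length $t$ of the first interval lies in $[1/4,3/4]$. Given such a $t$, the variable $\zeta(W)=\sum\zeta_i(\1(U_i\leq t)-t)$ has second moment at least $3b^2/16$ and fourth moment at most $b^4$. By the Paley--Zygmund inequality, $|\zeta(W)|\geq b/4\geq1/8$ with conditional probability at least $1/64$.

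The three numbers $\zeta(W),\zeta(W'),\zeta(W'')$ add up to zero. Hence, when $|\zeta(W)|\geq 1/8$, the largest is at least $1/16$ and the smallest is at most $-1/16$. By exchangeability the probability displayed above is at least $\frac16\cdot\frac1{128}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Write $\pi=\bP[\sigma^x_A\geq n]$, $\br=\br_A(x)$ and $\hat\br=\br_{-A}(-y)$.

\medskip
{\it The upper bound.} Let $0\leq j,j'\leq h$. If $\sigma^x_A\geq n$, then the first $j$ letters of the ordering form a word of $\cE$, and the last $j'$ letters, read backwards, form a word of $\hat\cE$. Summing over $j$ and $j'$, and using (\ref{up}) and (\ref{kr}), we obtain
\begin{align*}
(h+1)^2\pi&\leq\sum_{j,j'\leq h}\bP[W_j\in\cE,\ W'_{j'}\in\hat\cE]\\
&=\bE[K_\cE(W_h)K_{\hat\cE}(W'_h)]\leq C_0^2n^2\,\br\,\hat\br .
\end{align*}

{\it The lower bound.} Call $H(z)=\ell(z)-[\ell(x)\wedge\ell(y)]$ the height of $z$. Points of positive height are outside $A$. Put $\mu=\ell(y-x)/n$ and $\xi_i=\ell(v_i)-\mu$, so that $\sum\xi_i=0$.

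If all the $\xi_i$ vanish, then $\mu\neq0$ by (H). The path then has positive height at times $1,\ldots,n-1$, and $\pi=1$. Otherwise we multiply $\ell$ by a positive number so that $\sum\xi_i^2=1$. Since $H(x)$ and $H(y)$ are non-negative,
\begin{equation}\label{chord}
H(x)+\mu k\geq0\quad\mbox{and}\quad H(y)-\mu k\geq0\qquad(0\leq k\leq n).
\end{equation}
Define
\[
\cH=\{w:H(x+s(w))\geq\tfrac1{32}\},\qquad\hat\cH=\{w:H(y-s(w))\geq\tfrac1{32}\}.
\]

{\sc Step 1.} We claim that for $j+j'\leq n$,
\begin{equation}\label{glue}
\pi\geq c\,\bP[W_j\in\cE\cap\cH,\ W'_{j'}\in\hat\cE\cap\hat\cH].
\end{equation}
Take for $W_j$ the first $j$ letters of the ordering, and for $W'_{j'}$ the last $j'$ letters read backwards. Condition on these two words, and suppose that they lie in the indicated families. The path then avoids $A$ at times $1,\ldots,j$ and $n-j',\ldots,n-1$, and its heights at times $j$ and $n-j'$ are at least $1/32$.

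Between these two times the height is the linear interpolation of its end values plus a partial sum of the remaining $\xi_i$, centred at their own mean. Centring does not increase the sum of squares. By Lemma \ref{L4} with $\eta=1/32$, the height stays positive between these times with probability at least $c$. This proves (\ref{glue}).

\medskip
{\sc Step 2.} For random words $W^1_j,W^2_{j'},W^3_k,W^4_{k'}$ let $\sum^*$ denote summation over all lengths with $j+j'+k+k'\leq n$. There are at most $(n+1)^4$ terms, so (\ref{glue}) gives
\[
(n+1)^4\pi\geq c\,{\sum}^*\bP[W^1_j\in\cE\cap\cH,\ W^2_{j'}\in\hat\cE\cap\hat\cH].
\]
By (\ref{weight}), the right side is a sum over quadruples $(w_1,w_2,w_3,w_4)$ of disjoint words, with weights depending only on the total length. Fix $w_2$, $w_4$ and the set of letters used by $(w_1,w_3)$, and apply Lemma \ref{L3} to the pair $(w_1,w_3)$. The sum does not increase when the condition $w_1\in\cH$ is replaced by $w_3\in\cH$. Next apply the lemma in the same way to $(w_2,w_4)$, with $y$ and $-v_i$ in place of $x$ and $v_i$. The result is
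\[
(n+1)^4\pi\geq c\,{\sum}^*\bP[W^1_j\in\cE,\ W^2_{j'}\in\hat\cE,\ W^3_k\in\cH,\ W^4_{k'}\in\hat\cH].
\]

Let $m=\lfloor\e n\rfloor$ and $N=n-2m\geq n/2$, where the absolute constant $\e\leq\e_0$ is chosen below. Keep only the terms with $j,j'\leq m$ and $k+k'\leq N$. Realize $W^1_j$ and $W^2_{j'}$ as suffixes of two random words $B$ and $B'$ of length $m$, and draw $W^3_k$ and $W^4_{k'}$ from the other $N$ letters. Then
\begin{equation}\label{main}
(n+1)^4\pi\geq c\,\bE[K_\cE(B)K_{\hat\cE}(B')\,\Gamma],
\end{equation}
where
\[
\Gamma=\sum_{k+k'\leq N}\bP[W^3_k\in\cH,\ W^4_{k'}\in\hat\cH\mid B,B'].
\]

{\sc Step 3.} Let $\Sigma$ and $V$ be the sums of $\xi_i$ and of $\xi_i^2$ over the letters of $B$ and $B'$. Put
\[
\cG=\{|\Sigma|\leq\tfrac1{32},\ V\leq\tfrac12\}.
\]
We have $\bE\Sigma^2\leq2m/n$ and $\bE V=2m/n$, so $\bP[\cG^c]\leq C\e$.

For the other $N$ letters put $\zeta_i=\xi_i+\Sigma/N$. These numbers add up to zero, and on $\cG$ the sum of their squares is $1-V-\Sigma^2/N\geq1/4$. On $\cG$, every word $w$ in these letters satisfies, by (\ref{chord}),
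\begin{align*}
H(x+s(w))&=H(x)+\mu|w|+\zeta(w)-\Sigma|w|/N\geq\zeta(w)-\tfrac1{32},\\
H(y-s(w))&=H(y)-\mu|w|-\zeta(w)+\Sigma|w|/N\geq-\zeta(w)-\tfrac1{32}.
\end{align*}
Lemma \ref{L5} therefore gives $\Gamma\geq cn^2$ on $\cG$.

Finally, (\ref{low}), H\"older's inequality and Lemma \ref{L2}(ii) yield
\[
\bE[K_\cE(B)K_{\hat\cE}(B');\ \cG]\geq\Big(\tfrac34-C_0^2\,\bP[\cG^c]^{1/2}\Big)\kappa_\cE(m)\,\kappa_{\hat\cE}(m).
\]
Fix $\e$ so small that the first factor on the right is at least $1/2$. By (\ref{kr}) the right side is then at least $\frac12(\e n)^2\,\br\,\hat\br$. Substitution into (\ref{main}) gives $\pi\geq c\,\br\,\hat\br$. \qed

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor2}}

{\it Proof of Theorem \ref{thm2}.} Let $A=\{0\}$. The involution (\ref{swap}) maps the pairs $(w,w')$ with $w\notin\cE$ and $w'\in\cZ$ onto the pairs whose first member is non-empty and has sum $-x$. It preserves total length, so for $0\leq l\leq n$,
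\[
\sum_{j+k=l}\bP[W_j\in\cE,\ W'_k\in\cZ]=\sum_{k=0}^l\bP[S_k=0]-\sum_{k=1}^l\bP[S_k=-x].
\]
Summation over $l\leq h$ gives
\begin{equation}\label{ida}
(h+1)\,\ba(x)=\sum_{j+k\leq h}\bP[W_j\in\cE,\ W'_k\in\cZ].
\end{equation}
Let $m=\lfloor\e_0n\rfloor$, so that $2m\leq h$. The range of summation contains the square $j,k\leq m$ and is contained in the square $j,k\leq h$. By (\ref{low}) and (\ref{up}),
\[
\tfrac34\,\kappa_\cE(m)\kappa_\cZ(m)\leq(h+1)\,\ba(x)\leq C_0^2\,\kappa_\cE(h)\kappa_\cZ(h).
\]
By (\ref{kr}), both $\kappa_\cE(m)$ and $\kappa_\cE(h)$ are comparable to $n\,\br_{\{0\}}(x)$. Since $\omega_k\geq1/2$ for $k\leq m$, Lemma \ref{L2}(i) with $q=1$ gives
\begin{equation}\label{gz}
\tfrac12\kappa_\cZ(m)\leq\bg\leq\kappa_\cZ(h)\leq C\kappa_\cZ(m).
\end{equation}
Hence $\ba(x)\asymp\bg\,\br_{\{0\}}(x)$, which is the first assertion.

It remains to verify (H), for then Theorem \ref{thm1} gives (\ref{eqT2}). If the origin is not strictly between $x$ and $y$, the cone $\{\ell:\ell(x)\geq0,\ \ell(y)\geq0\}$ has non-empty interior. It therefore contains a functional that does not vanish at a given non-zero $v_i$. If the origin is strictly between $x$ and $y$ and some $v_i$ is not parallel to $x$, choose $\ell$ with $\ell(x)=\ell(y)=0$ and $\ell(v_i)\neq0$. \qed

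\medskip
{\it Proof of Corollary \ref{cor2}.} The formula for $f^x(n)$ follows from (\ref{cond}) and (\ref{eqT2}), since $\ba(0)=1$.

Now let $x=y=0$ and $\sum v_i=0$. If all the $v_i$ vanish, then $\bP[\sigma^0_{\{0\}}\geq n]=0=R_n-1$. Otherwise $R_n\geq2$, and Theorem \ref{thm1} gives $\bP[\sigma^0_{\{0\}}\geq n]\asymp\br^2$ with $\br=\br_{\{0\}}(0)$. Counting last visits, we see that $\bE R_n=n\br$. The sizes of $\{S_0,\ldots,S_h\}$ and $\{S_{n-1-h},\ldots,S_{n-1}\}$ are each distributed like $K_\cE(W_h)$, and their sum is at least $R_n$. Thus $\|R_n\|_2\leq2C_0n\br$ by Lemma \ref{L2}(ii). It follows that $\bE(R_n-1)^2\asymp n^2\br^2$, and (\ref{cond}) gives the formula for $f^0(n)$.

If $p(0)=0$, then $f^0(n)\asymp p^n(0)E[\bg^{-2}\mid S_n=0]$ by Theorem \ref{thm2}. The last assertion follows from Jensen's inequality and the bound
\[
E[\bg\mid S_n=0]\leq\sum_{k=0}^np^k(0)p^{n-k}(0)\big/p^n(0).\qquad\qed
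\]

\section{Proofs of Theorem \ref{thm3} and its corollaries}

Write $v=y-x$, $D=D_n(v)$ and $P^*=P[\,\cdot\mid S_n=v]$. Under $P^*$, too, the order of the increments is uniform given their unordered collection. For a block of $m<n$ consecutive increments let $K$ denote its value of $K_\cE$, which is a function of those increments alone. Taking expectations in (\ref{kr}) gives
\begin{equation}\label{EK}
(m+1)\,r^n_A(x)\leq EK\leq n\,r^n_A(x).
\end{equation}

\begin{lem}\label{L6}
{\rm(i)} If the event $F_1$ depends only on the first $h$ increments and $F_2$ only on the last $n-h$, then $P^*[F_1\cap F_2]\leq D\,(P[F_1]+P[F_2])$.

{\rm(ii)} $P[K\geq3i\,EK]\leq2^{-i}$ for $i=1,2,\ldots$, and $P[K\geq\frac12EK]\geq c_1$.
\end{lem}

\begin{proof}
(i) We have
\[
p^n(v)P^*[F_1\cap F_2]=\sum_zP[F_1,\ S_h=z]\,P[F_2,\ S_n-S_h=v-z].
\]
For each $z$ one of the two factors is at most $Dp^n(v)$. Summing the other factor gives (i).

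(ii) Extend the block to the left by independent increments, and read from right to left as in Lemma \ref{L2}. Inequality (\ref{restart}) still holds, and now $U$ is independent of the stopped suffix. Hence $P[K\geq j+j']\leq P[K\geq j]P[K\geq j']$ for integers $j,j'\geq1$. Take $j=\lceil2EK\rceil\leq3EK$ and use Markov's inequality to get the first bound. It implies $EK^2\leq C(EK)^2$, so the second follows from the Paley--Zygmund inequality.
\end{proof}

{\it Proof of Theorem \ref{thm3}.} We show that
\begin{equation}\label{two}
E^*[\br_A(x)^2]\leq C\la^2\,r^n_A(x)^2
\quad\mbox{and}\quad
P^*\big[\br_A(x)\geq c\,r^n_A(x)/\la\big]\geq\tfrac78 .
\end{equation}
The argument uses no relation between $x$, $A$ and $v$, so it applies equally to $\br_{-A}(-y)$.

These bounds imply the theorem. The upper bound in (\ref{eqT3}) follows from (\ref{cond}), Theorem \ref{thm1} and the Schwarz inequality. For the lower bound, the hypothesis on $\ell$ shows that (H) holds with $P^*$-probability at least $1/2$. So with $P^*$-probability at least $1/4$ it holds together with the lower bounds on both $\br_A(x)$ and $\br_{-A}(-y)$, and we apply Theorem \ref{thm1} on this event.

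To prove the first bound in (\ref{two}), let $m=\lfloor\e_0n\rfloor$, and let $K$ and $K'$ belong to the first and the last $m$ increments. By (\ref{low}) and Lemma \ref{L2}(ii),
\[
\tfrac34\kappa_\cE(m)^2\leq\bE[KK']\leq\bE[(K\wedge K')(K+K')]\leq2C_0\,\kappa_\cE(m)\,\|K\wedge K'\|_2 .
\]
Together with (\ref{kr}) this gives $n^2E^*[\br_A(x)^2]\leq CE^*[(K\wedge K')^2]$. By Lemma \ref{L6},
\[
P^*[K\wedge K'\geq3i\,EK]\leq1\wedge(2^{1-i}D).
\]
Therefore $E^*[(K\wedge K')^2]\leq C\la^2(EK)^2$, and (\ref{EK}) completes the proof of the first bound.

For the second bound let $b=\lceil C_1\la\rceil$, where $C_1$ is so large that $2De^{-c_1b/8}\leq1/16$ for every $D\geq0$. If $b>h$, then $\br_A(x)\geq1/n\geq c/\la$ and there is nothing to prove. Otherwise let $m=\lfloor h/b\rfloor$. Choose $b$ disjoint blocks of length $m$ among the first $h$ increments, and $b$ more among the last $n-h$. Let $T_1$ and $T_2$ be the sums of $K$ over these two groups, and put $\tau=c_1b\,EK/4$.

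Under $P$ the blocks are independent. Lemma \ref{L6}(ii) and Chernoff's bound for the binomial distribution give $P[T_i<\tau]\leq e^{-c_1b/8}$. By Lemma \ref{L6}(i), $P^*[T_1+T_2<\tau]\leq1/16$. Markov's inequality now shows that $\bP[T_1+T_2<\tau]\leq1/2$ with $P^*$-probability at least $7/8$. On this event
\[
2bn\,\br_A(x)\geq2b\,\kappa_\cE(m)=\bE[T_1+T_2]\geq\tau/2\geq c\,b\,(m+1)\,r^n_A(x),
\]
by (\ref{kr}) and (\ref{EK}). Since $m+1\geq n/(3b)$, this proves (\ref{two}). \qed

\medskip
{\it Proof of Corollary \ref{cor3}.} Under the stated conditions some $\ell\neq0$ has $\ell(x)\geq0$ and $\ell(y)\geq0$. By Theorem \ref{thm3} it suffices to show that $r^n_{\{0\}}(x)\asymp a^\dagger_n(x)/g_n$ for all $x$. Taking expectations in (\ref{ida}) gives
\[
(h+1)\,a_n^\dagger(x)=\sum_{j+k\leq h}P[\sigma^x_{\{0\}}>j]\,p^k(0).
\]
Compare the range of summation with the same two squares as in Section 5, and use the expectations of (\ref{kr}) and (\ref{gz}). This shows that the right side is comparable to $n\,r^n_{\{0\}}(x)\,g_n$. \qed

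\medskip
{\it Proof of Corollary \ref{cor4}.} Here constants may depend on $p$ and $M$, and $n$ is large. Let $\mathfrak p$ be the limit density. By the local limit theorem \cite{R}, $c_n^dp^n(z)-\mathfrak p(z/c_n)\to0$ uniformly in $z$. As $c_n$ varies regularly, $\la_n(y-x)$ is bounded and $p^n(y-x)\geq c\,c_n^{-d}$. The support of $p$ contains a basis of $\R^d$, so $\sup_{\ell\neq0}P[\ell(X_1)=0]<1$. Thus Theorem \ref{thm3} applies.

Clearly $P[\sigma^x_A>n]\leq r^n_A(x)$. It remains to prove the reverse inequality up to a constant; the same proof applies to $-y$, $-A$ and $-\ell$. Let $|\ell|=1$ and
\[
\varphi(t)=P[t+\ell(S_i)>0\mbox{ for }0\leq i\leq n].
\]
Apply Lemma \ref{L3} with $v_i=X_i$ and $J=\{1,\ldots,n\}$, divide by $n!$ and take expectations:
\[
\sum_{j=0}^nE[\varphi(\ell(S_j));\ \sigma^x_A>j]\geq\sum_{j=0}^nP[\sigma^x_A>j]\,E\varphi(\ell(S_{n-j})).
\]
By the Markov property each term on the left is at most $P[\sigma^x_A>n]$.

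By tightness of the rescaled paths there is an $R$ with $P[\max_{i\leq n}|S_i|\leq Rc_n]\geq1/2$. The local limit theorem and the positivity of $\mathfrak p$ give $P[\ell(S_k)>Rc_n]\geq c$, uniformly in $\ell$ and in $n/2\leq k\leq n$. Hence $E\varphi(\ell(S_k))\geq c/2$ for these $k$. The terms with $j\leq h$ on the right therefore add up to at least $c\,n\,r^n_A(x)$. \qed

\section{Extension to L\'evy processes}

Theorem \ref{thm3} holds, for Borel sets $A$, also for a walk on $\R^d$ whose increments have a bounded continuous density $p$. Here $p^k$ is the density of $S_k$, and $Q_A^n(x,y)$ is the integral of $\prod_{i=1}^n p(z_i-z_{i-1})$ over $z_1,\ldots,z_{n-1}\notin A$, with $z_0=x$ and $z_n=y$.

To see this, let $P^*$ be the law obtained by normalizing the same integrand on all of $(\R^d)^{n-1}$. Its increments are exchangeable. Lemma \ref{L6}(i) holds with an integral in place of the sum. For $\ell\neq0$ and $n\geq2$ we have $\ell(X_1)\neq0$ almost surely under $P^*$, so (H) follows from (\ref{sep}). The rest of the proof is unchanged.

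\medskip
{\it Proof of Theorem \ref{thm4}.} Apply this version of Theorem \ref{thm3} to $S_k=Y_{kt/n}$, where $n=2^i$ and $i\geq1$. The number $\la$ is the one in the statement and does not depend on $i$. By the Chapman--Kolmogorov equation $Q^n_A(x,y)$ decreases with $i$; call its limit $\mathfrak p^A_t(x,y)$.

Since $A$ is open and the paths are right-continuous, the times $t\sigma^x_A/n$ decrease to $T^x_A$. Hence $r^n_A(x)\to\mathfrak r^t_A(x)$, and likewise for $-A$ and $-y$. The events $\{\sigma_A^x\geq n\}$ decrease to $\{T_A^x\geq t\}$, so $\mathfrak p_t^A(x,\cdot)$ is a density of the required measure. Letting $i\to\infty$ in the bounds of Theorem \ref{thm3} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AR} L. Addario-Berry and B. A. Reed, Ballot theorems for random walks with finite variance, arXiv:0802.2491.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, Ann. Probab. {\bf 38} (2010), 1901--1923.

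\bibitem{BGR2} K. Bogdan, T. Grzywny and M. Ryznar, Dirichlet heat kernel for unimodal L\'evy processes, Stochastic Process. Appl. {\bf 124} (2014), 3612--3650.

\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, Comm. Math. Phys. {\bf 271} (2007), 179--198.

\bibitem{D} R. A. Doney, Local behaviour of first passage probabilities, Probab. Theory Related Fields {\bf 152} (2012), 559--588.

\bibitem{DK} R. A. Doney and D. A. Korshunov, Local asymptotics for the time of first return to the origin of transient random walk, Statist. Probab. Lett. {\bf 81} (2011), 1419--1424.

\bibitem{DE} A. Dvoretzky and P. Erd\H os, Some problems on random walk in space, Proc. Second Berkeley Symp. Math. Statist. Probab. (1951), 353--367.

\bibitem{GR} C. Godsil and G. Royle, Algebraic Graph Theory, Springer, 2001.

\bibitem{HJ} J. Hoffmann-J\o rgensen, Sums of independent Banach space valued random variables, Studia Math. {\bf 52} (1974), 159--186.

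\bibitem{JP} N. C. Jain and W. E. Pruitt, The range of random walk, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. 3 (1972), 31--50.

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, Pacific J. Math. {\bf 9} (1959), 1141--1164.

\bibitem{K} H. Kesten, Ratio theorems for random walks II, J. Analyse Math. {\bf 11} (1963), 323--379.

\bibitem{KS} H. Kesten and F. Spitzer, Ratio theorems for random walks I, J. Analyse Math. {\bf 11} (1963), 285--322.

\bibitem{Le} \L. Le\.zaj, Non-symmetric stable processes: Dirichlet heat kernel, Martin kernel and Yaglom limit, arXiv:2310.08570.

\bibitem{L} L. Lov\'asz, On the Shannon capacity of a graph, IEEE Trans. Inform. Theory {\bf 25} (1979), 1--7.

\bibitem{R} E. L. Rva\v ceva, On domains of attraction of multi-dimensional distributions, Selected Transl. Math. Statist. Probab. {\bf 2} (1962), 183--205.

\bibitem{U1} K. Uchiyama, One dimensional random walk killed on a finite set, arXiv:1603.02117.

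\bibitem{U2} K. Uchiyama, Asymptotic behaviour of a random walk killed on a finite set, arXiv:1608.06348.

\bibitem{U} K. Uchiyama, Asymptotically stable random walks of index $1<\alpha<2$ killed on a finite set, Stochastic Process. Appl. (2019), doi:10.1016/j.spa.2019.02.006.

\bibitem{V} N. Th. Varopoulos, Gaussian estimates in Lipschitz domains, Canad. J. Math. {\bf 55} (2003), 401--431.

\bibitem{VW} V. A. Vatutin and V. Wachtel, Local probabilities for random walks conditioned to stay positive, Probab. Theory Related Fields {\bf 143} (2009), 177--217.

\end{thebibliography}

\end{document}
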